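\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbD}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
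\newcommand{\fd}{\mathfrak d}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\nx}{\nabla_\xi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dbl}{d_{\rm BL}}

\begin{document}

\title[Optimal hydrodynamic limit to the ionic Euler--Poisson system]{Optimal rate and initial layer in the hydrodynamic limit to the ionic Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which weak entropy solutions of the ionic Vlasov--Poisson--Fokker--Planck system approach a smooth solution of the ionic Euler--Poisson system as the relaxation time $\tau$ tends to zero. The modulated energy is $O(\tau^2)$, and we prove a matching lower bound. The previous bound for this system was $O(\sqrt\tau)$, and $O(\tau)$ is known for related models. The rate $\tau^2$ holds with or without ion pressure, also for smooth data with Gaussian tails at a distance of order one from local equilibrium. The main tool is a convex modification of the relative entropy. It contains the initial layer and the Chapman--Enskog corrector, yet needs no bound on the product of the density and the electric field. Our second result provides solutions to which these estimates apply in every dimension $d\ge2$, which removes the restriction $d\le3$.
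\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the accuracy with which the ionic Euler--Poisson system
\begin{equation}\label{EP}
\begin{cases}
\p_t\rho+\nabla\cdot(\rho u)=0,\qquad t>0,\quad x\in\T^d,\\
\p_tu+(u\cdot\nabla)u+\kappa\nabla\log\rho=-\nabla\Phi,\\
-\Delta\Phi=\rho-e^\Phi
\end{cases}
\end{equation}
describes a strongly collisional gas of ions. The unknowns are the ion density $\rho$, the ion velocity $u$ and the potential $\Phi$. The electrons are massless and have density $\rho_e=e^\Phi$. The constant $\kappa\ge0$ is the ion temperature, and $\kappa=0$ is the pressureless case. See \cite{GGPS} for the derivation of \eqref{EP} from a two-fluid model and \cite{LLS} for its local well-posedness.

Choi, Koo and Song \cite{CKS} derived \eqref{EP} from a kinetic equation with relaxation time $\tau$. For data close to local equilibrium they bounded the error in the macroscopic quantities by $C\tau^{1/4}$. We show that the true order is $\tau$, and that the data need not be close to local equilibrium.

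\subsection{Kinetic models and related notions}
The kinetic model is the ionic Vlasov--Poisson--Fokker--Planck system
\begin{equation}\label{VPFP}
\begin{cases}
\p_tf^\tau+v\cdot\nabla_xf^\tau-\nabla\Phi^\tau\cdot\nabla_vf^\tau=\dfrac1\tau\nabla_v\cdot\big(\kappa\nabla_vf^\tau+(v-u^\tau)f^\tau\big),\\[4pt]
-\Delta\Phi^\tau=\rho^\tau-e^{\Phi^\tau},
\end{cases}
\end{equation}
where $\rho^\tau=\int f^\tau\dd v$, $m^\tau=\rho^\tau u^\tau=\int vf^\tau\dd v$, and $u^\tau=0$ in vacuum. Let $\gamma$ be the standard Gaussian density on $\R^d$. The local equilibria are
\[
M_\kappa^{(\rho,u)}=\rho\,\kappa^{-d/2}\gamma\Big(\frac{v-u}{\sqrt\kappa}\Big)\quad(\kappa>0),\qquad M_0^{(\rho,u)}=\rho\,\delta_{v=u}.
\]

For weak solutions, limits of this type are treated by the relative entropy method \cite{Daf,Yau}. The isothermal case goes back to Berthelin and Vasseur \cite{BV}; see also \cite{KMT,CCJ}. The pressureless case is studied in \cite{KV,Kang,FK}. Among recent works, \cite{CK} treats barotropic pressure laws, and \cite{LZ} combines the relaxation and quasineutral limits. The best entropy rate for weak solutions that we know of is due to Shvydkoy and Tan \cite{ST}. They obtain $O(\tau)$, hence $O(\sqrt\tau)$ in $L^1$, for well-prepared data in a flocking model with the same collision operator. Smooth solutions of the ionic Vlasov--Poisson--Boltzmann system near a fluid state have been constructed by Hilbert expansions \cite{LW,YZW}, in the line of Caflisch \cite{Caf}. In the incompressible Euler limit of the Boltzmann equation, Saint-Raymond \cite{SR} included the relaxation layer in the relative entropy method, under an additional assumption on the tails of the solution.

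We now fix the notion of solution. Unlabelled integrals $\int$ and $\iint$ are taken over $\T^d$ and $\T^d\times\R^d$. The free energy and its dissipation are
\begin{align*}
\cE(t)&=\iint\frac{|v|^2}2f^\tau+\kappa f^\tau\log\big((2\pi\kappa)^{d/2}f^\tau\big)+\int\frac12|\nabla\Phi^\tau|^2+(\Phi^\tau-1)e^{\Phi^\tau}+1,\\
\cD(t)&=\iint\frac1{f^\tau}\big|\kappa\nabla_vf^\tau+(v-u^\tau)f^\tau\big|^2,
\end{align*}
where the logarithmic term is absent if $\kappa=0$. A \emph{weak entropy solution} on $[0,T]$ is a bounded nonnegative distributional solution of \eqref{VPFP}, weakly continuous in time with values in $L^1$, with constant positive mass and bounded second moment, such that
\begin{equation}\label{defect}
\fd(t):=\cE(0)-\cE(t)-\frac1\tau\int_0^t\cD\dd s\ge0\qquad\text{for all }t\in[0,T].
\end{equation}
Such solutions are constructed in \cite[Theorem 1.3]{CKS} for $d\ge2$. No bound uniform in $\tau$ is assumed.

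For $d\ge4$ the force $\rho^\tau\nabla\Phi^\tau$ is not known to be integrable. We therefore express it through the stress tensor
\[
\bbS[\Phi]:=\Big(\frac12|\nabla\Phi|^2+e^\Phi\Big)\bbI-\nabla\Phi\otimes\nabla\Phi,
\]
which satisfies $\nabla\cdot\bbS[\Phi]=(e^\Phi-\Delta\Phi)\nabla\Phi$ for smooth $\Phi$.

\begin{definition}\label{def:adm}
A weak entropy solution is \emph{admissible} if $\p_t\rho^\tau+\nabla\cdot m^\tau=0$ in the sense of distributions, and if for all $\varphi\in C^1([0,T]\times\T^d;\R^d)$ and $0\le t_1\le t_2\le T$,
\begin{equation}\label{mom}
\bigg|\Big[\int m^\tau\cdot\varphi\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int m^\tau\cdot\p_t\varphi+\Big(\int_{\R^d} v\otimes vf^\tau\dd v+\bbS[\Phi^\tau]\Big):\nabla\varphi\bigg|\le2\int_{t_1}^{t_2}\|\nabla\varphi\|_{L^\infty}\,\fd\dd t.
\end{equation}
\end{definition}

Bounding a momentum defect by an energy defect is customary for dissipative solutions of fluid equations; see \cite{FGSW}. By Theorem \ref{thm:adm} below, admissibility is automatic for $d\le3$.

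\subsection{Main result I: hydrodynamic limit with the optimal rate}
Let $P(a|b)=a\log(a/b)-a+b$. Given a solution $(\rho,u,\Phi)$ of \eqref{EP}, set
\[
\cW=\int\frac12|\nabla(\Phi^\tau-\Phi)|^2+P(e^{\Phi^\tau}|e^\Phi),\qquad
\cF=\int\frac12\rho^\tau|u^\tau-u|^2+\kappa P(\rho^\tau|\rho)\ +\cW.
\]
Thus $\cF$ is the modulated energy of \cite{CKS}; its field part appears already in \cite{HK}. The kinetic version is
\[
\cH=\kappa\iint P\big(f^\tau|M_\kappa^{(\rho,u)}\big)+\cW\quad(\kappa>0),\qquad
\cH=\frac12\iint|v-u|^2f^\tau+\cW\quad(\kappa=0).
\]
One has $\cF\le\cH$. The hypotheses (H1)--(H2) of \cite[Theorem 1.1]{CKS} say that $\cF(0)$ and $\cH(0)-\cF(0)$ are $O(\sqrt\tau)$, and the conclusion there is $\cF\le C\sqrt\tau$.

To describe data far from equilibrium, write $\jx=(1+|\xi|^2)^{1/2}$. We call $g_0\in C^2(\T^d\times\R^d)$ a \emph{profile} if, for some $C_0$,
\begin{equation}\label{profile}
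\begin{gathered}
\int_{\R^d}g_0\dd\xi=1,\qquad\int_{\R^d}\xi g_0\dd\xi=0,\qquad e^{-C_0\jx^2}\le g_0\le C_0e^{-|\xi|^2/C_0},\\
|\nabla_x^k\nx^lg_0|\le C_0\jx^{2k+l}g_0\qquad(k+l\le2).
\end{gathered}
\end{equation}
A profile is \emph{smooth} if each derivative of $g_0$, of any order, is bounded by $g_0$ times a polynomial in $\xi$. Examples are all centered finite mixtures of Gaussians whose positive weights, means and covariance matrices depend smoothly on $x$. They include counter-streaming beams and Maxwellians at the wrong temperature. For $\kappa>0$, let $g(\varsigma,x,\xi)$ solve $\p_\varsigma g=\nx\cdot(\nx g+\xi g)$ with $g(0)=g_0$, and put
\[
g^\tau(t,x,v)=\rho\,\kappa^{-d/2}g\Big(\frac t\tau,x,\frac{v-u}{\sqrt\kappa}\Big),\qquad\cH_g=\kappa\iint P(f^\tau|g^\tau)+\cW.
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$, $T>0$ and $0\le\kappa\le\kappa_*$. Let $(\rho,u,\Phi)$ solve \eqref{EP} with data $(\rho_0,u_0)$, and assume
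\begin{equation}\label{reg}
(\rho,u)\in C([0,T];H^s(\T^d)),\qquad s>\frac d2+1,\quad s\ge2,\qquad\inf\rho>0.
\end{equation}
There are $C,\tau_0>0$ such that the following hold for all $\tau\le\tau_0$, all admissible solutions $f^\tau$ and all $t\in[0,T]$.
\begin{enumerate}[(i)]
\item \textbf{Stability}:
\[
\cH(t)\le C\big(\cH(0)+\kappa\tau^2\big).
\]
\item \textbf{Initial layer in the pressured case ($\kappa>0$)}: for any profile $g_0$,
\[
\cF(t)+\cH_g(t)\le C\big(\cH_g(0)+\kappa\tau^2\big),\qquad\cH(t)\le C\big(\cH_g(0)+\kappa\tau^2+\kappa e^{-2t/\tau}\big).
\]
\item \textbf{Initial layer in the pressureless case ($\kappa=0$)}: suppose that $(\rho,u)$ is $C^\infty$, that $f^\tau_0=\rho_0(x)g_0(x,v-u_0(x))$ for a smooth profile $g_0$, and that
\begin{equation}\label{Lp}
\|f^\tau(t)\|_{L^p}\le e^{d(1-1/p)t/\tau}\|f^\tau_0\|_{L^p}\qquad(1\le p\le\infty,\ 0\le t\le T).
\end{equation}
Then
\[
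\cF(t)\le C\tau^2,\qquad\cH(t)\le C\big(\tau^2+e^{-2t/\tau}\big).
\]
\end{enumerate}
In (i) and (ii), $C$ and $\tau_0$ depend only on $d,s,T,\kappa_*$, the bounds in \eqref{reg} and, in (ii), $C_0$. In (iii) they depend on $(\rho,u)$, $T$ and $g_0$.
\end{theorem}

\begin{remark}
For $d\ge2$, \eqref{reg} is the regularity assumed in \cite{CKS}; for $d=1$ we need $s\ge2$ rather than $s>3/2$. By Lemma \ref{lem:norms}, the bound $\cF\le C\tau^2$ gives
\[
\|\nabla(\Phi^\tau-\Phi)\|_{L^2}+\|e^{\Phi^\tau}-e^\Phi\|_{L^1}+\|\rho^\tau-\rho\|+\|m^\tau-\rho u\|+\|\rho^\tau u^\tau\otimes u^\tau-\rho u\otimes u\|\le C\tau
\]
uniformly on $[0,T]$. Here $\|\cdot\|$ is the $L^1$ norm if $\kappa>0$ and the bounded Lipschitz norm if $\kappa=0$. Likewise $\sqrt{\cH}$ controls the distance from $f^\tau$ to $M_\kappa^{(\rho,u)}$ at each time, not only on average in time. The further hypothesis (H3) of \cite{CKS} on the initial densities is not needed.
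\end{remark}

The next theorem shows that the rate is attained by every solution with suitable data. Let $\bbD u$ be the symmetric part of $\nabla u$, let $\dbl$ be the bounded Lipschitz distance, and define
\begin{gather*}
\Pi^\tau=\int_{\R^d}\big((v-u^\tau)\otimes(v-u^\tau)-\kappa\bbI\big)f^\tau\dd v,\\
\ell(t)=\int u\cdot(m^\tau-\rho u)+\varpi\,(\rho^\tau-\rho),\qquad\varpi=\kappa\log\rho+\Phi-\frac{|u|^2}2.
\end{gather*}

\begin{theorem}\label{thm:sharp}
Assume the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item If $\kappa>0$ and $f_0^\tau=M_\kappa^{(\rho_0,u_0)}$, then
\[
\|\Pi^\tau+\kappa\tau\rho\,\bbD u\|_{L^1((0,T)\times\T^d)}\le C\kappa\tau^{3/2},\qquad\Big|\ell(t)+\kappa\tau\int_0^t\!\!\int\rho|\bbD u|^2\Big|\le C\kappa\tau^{3/2}.
\]
\item In the setting of Theorem \ref{thm:main}(iii), with $\Sigma_0=\int_{\R^d}\xi\otimes\xi\,g_0\dd\xi$,
\[
\Big|\ell(t)-\frac\tau2\big(1-e^{-2t/\tau}\big)\int\rho_0\Sigma_0:\nabla u_0\Big|\le C\tau^2.
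\]
\end{enumerate}
Suppose that $u_0$ is not constant in case (i), or that $\int\rho_0\Sigma_0:\nabla u_0\ne0$ in case (ii). Then for each $t\in(0,T]$ there is $c>0$ such that, for all small $\tau$,
\begin{equation}\label{twosided}
c\tau^2\le\cF(t)\le C\tau^2,\qquad c\tau\le\dbl(\rho^\tau,\rho)(t)+\dbl(m^\tau,\rho u)(t)\le C\tau.
\end{equation}
\end{theorem}

The first estimate in (i) is Newton's law of viscosity, here obtained for weak solutions.

\subsubsection*{Proof strategy for Theorem \ref{thm:main}}\mbox{}

\medskip
$\bullet$ {\bf Correctors.} In the evolution of $\cH$, the work of the stress $\Pi^\tau$ and the dissipation $\cD/\tau$ are both of order $\tau$. Absorbing one into the other cannot give more than $\cH=O(\tau)$. To see that they cancel, we compare $f^\tau$ with $G=M_\kappa^{(\rho,u)}e^\phi$, where $\phi$ contains the initial layer and the Chapman--Enskog corrector. The use of a corrected state in the relative entropy is in the spirit of \cite{Yau,SR}.

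\medskip
$\bullet$ {\bf A modified entropy.} The ordinary entropy relative to $G$ cannot be used. Its derivative contains third moments of $f^\tau$ and the term $\iint f^\tau\nabla(\Phi^\tau-\Phi)\cdot\nabla_v\phi$, and neither is controlled by the energy. We therefore pair $\phi$ with a truncation of $f^\tau$ that stays below a Gaussian. Truncation is a familiar device for renormalized solutions \cite{DL,LM}. The new point is a choice of truncation for which the entropy remains uniformly convex and comparable to $P(f^\tau|G)$, although $\phi$ is unbounded and is not small in the layer.

\medskip
$\bullet$ {\bf The pressureless layer.} For $\kappa=0$ the rescaled profile does not relax to a Gaussian, and the entropy estimate loses a factor $e^{Ct/\tau}$. We need it only up to time $\tau\log(1/\tau)$, so the loss is a fixed power of $\tau$. We compensate with an approximate solution of very high order, a device borrowed from Grenier \cite{Gre}.

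\subsection{Main result II: admissible solutions in all dimensions}
The limit theorem of \cite{CKS} assumes $\rho^\tau\nabla\Phi^\tau\in L^1$. This is verified there for $d=2,3$, and the case $d\ge4$ is left open \cite[Remark 1.4]{CKS}.

\begin{theorem}\label{thm:adm}
Let $\kappa\ge0$ and $\tau,T>0$.
\begin{enumerate}[(i)]
\item If $d\le3$, every weak entropy solution is admissible.
\item If $d\ge2$, every $f_0\ge0$, $f_0\not\equiv0$, with $f_0\in L^\infty$ and $(1+|v|^2)f_0\in L^1$ is the initial datum of an admissible solution satisfying \eqref{Lp}.
\end{enumerate}
\end{theorem}

The solutions in (ii) are those constructed in \cite{CKS}; what we add is \eqref{mom}. The error caused by regularizing the field is a DiPerna--Lions commutator tested against the potential, and the potential has enough integrability in every dimension.

\begin{remark}
Two questions remain. We do not know whether every weak entropy solution is admissible when $d\ge4$. We also do not treat the initial layer for arbitrary data of finite entropy, since our constants depend on the bounds \eqref{profile}.
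\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:mod} contains the evolution of the modulated energy and some entropy inequalities. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:warm} for $\kappa>0$ and in Section \ref{sec:cold} for $\kappa=0$. Section \ref{sec:adm} proves Theorem \ref{thm:adm}. Appendix \ref{app} converts the entropy bounds into error estimates. Throughout, we write
\[
\vt=\vt(t):=e^{-t/\tau},\qquad\delta:=\Phi^\tau-\Phi,
\]
and we take $\tau\le1$ in Sections \ref{sec:mod}--\ref{sec:cold}.

\section{Modulated energy and entropy inequalities}\label{sec:mod}

\subsection{Modulated energy evolution}
We allow a comparison state that does not solve the momentum equation, since this is needed in Section \ref{sec:cold}.

\begin{lemma}\label{lem:mod}
Let $f^\tau$ be admissible. Let $(\rho,u)\in C^1([0,T]\times\T^d)$ satisfy $\rho>0$ and $\p_t\rho+\nabla\cdot(\rho u)=0$, and let $-\Delta\Phi=\rho-e^\Phi$. Put
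\[
\sa=\p_tu+(u\cdot\nabla)u+\kappa\nabla\log\rho+\nabla\Phi,\qquad
\Theta=\iint\Big(\nabla u:\big((v-u)\otimes(v-u)-\kappa\bbI\big)+\sa\cdot(v-u)\Big)f^\tau.
\]
Then $\cH+\fd$ is absolutely continuous, and for almost every $t$,
\begin{equation}\label{basic}
\Big|\ddt(\cH+\fd)+\frac1\tau\cD+\Theta\Big|\le C(\cW+\fd).
\end{equation}
If $\sa=0$, then also
\begin{equation}\label{ell}
\Big|\ell(t)-\ell(0)-\int_0^t\Theta\dd s\Big|\le C\int_0^t(\cW+\fd)\dd s.
\end{equation}
The constant depends only on $d$, $\|(\rho,u)\|_{C^1}$ and $\inf\rho$.
\end{lemma}

\begin{proof}
By the maximum principle and elliptic regularity, $\Phi$ and $\nabla\Phi$ are bounded in $C^1([0,T]\times\T^d)$. Define
\[
\cL=\int u\cdot m^\tau+\varpi\rho^\tau+\int\frac12|\nabla\Phi|^2+(\Phi-1)e^\Phi+1-\rho\Phi.
\]
Expanding $\cH$ and using the two Poisson--Boltzmann equations gives $\cH=\cE-\cL-\kappa\int(\rho^\tau-\rho)$. By \eqref{defect}, the quantity $\cH+\fd+\tau^{-1}\int_0^t\cD+\cL$ is therefore constant. Moreover, $\cL-\ell$ is the energy of $(\rho,u,\Phi)$, which is constant if $\sa=0$. It suffices to prove that $\cL$ is Lipschitz and $|\cL'-\Theta|\le C(\cW+\fd)$.

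The second integral in $\cL$ has derivative $-\int\rho\,\p_t\Phi$. For the first, test \eqref{mom} with $u$ and the continuity equation with $\varpi$, and use
\begin{align*}
\p_tu+\nabla\varpi&=\sa-(u\cdot\nabla)u-\tfrac12\nabla|u|^2,\\
\p_t\varpi&=-\kappa\nabla\cdot u+\p_t\Phi+u\cdot\nabla\Phi+\nabla u:u\otimes u-u\cdot\sa.
\end{align*}
This shows that $\cL$ is Lipschitz and $|\cL'-\Theta-I|\le C\fd$, where
\[
I=\int\nabla u:\bbS[\Phi^\tau]+\rho^\tau u\cdot\nabla\Phi+(\rho^\tau-\rho)\p_t\Phi.
\]
We claim that, with $\alpha=\p_t\rho_e+\nabla\cdot(\rho_eu)$,
\begin{equation}\label{field}
I=\int\nabla u:\Big(\frac12|\nabla\delta|^2\bbI-\nabla\delta\otimes\nabla\delta\Big)+\alpha\,(e^\delta-1-\delta).
\end{equation}
Write the integrals against $\rho^\tau$ in the form $\int\psi\rho^\tau=\int\nabla\psi\cdot\nabla\Phi^\tau+\psi e^{\Phi^\tau}$. Then both sides of \eqref{field} are continuous under convergence of $(\Phi^\tau,e^{\Phi^\tau})$ in $H^1\times L^1$. By mollification and Jensen's inequality, we may thus assume that $\Phi^\tau$ is smooth. In that case $I=\int-\rho^\tau u\cdot\nabla\delta+(\rho^\tau-\rho)\p_t\Phi$. Also,
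\[
\int\rho u\cdot\nabla\delta=\int\nabla\p_t\Phi\cdot\nabla\delta+\delta\,\p_t\rho_e,\qquad
\int(\rho^\tau-\rho)\p_t\Phi=\int\nabla\p_t\Phi\cdot\nabla\delta+(e^\delta-1)\p_t\rho_e.
\]
Hence $I=\int-(\rho^\tau-\rho)u\cdot\nabla\delta+(e^\delta-1-\delta)\p_t\rho_e$. Inserting $\rho^\tau-\rho=-\Delta\delta+\rho_e(e^\delta-1)$ and integrating by parts proves \eqref{field}.

The last term of \eqref{field} is estimated by the argument of \cite[Lemma 2.9]{CKS}. The function $\alpha$ is bounded and has mean zero, so $\alpha=\nabla\cdot V$ with $V$ bounded. For $\delta\ge0$ we have $e^\delta-1-\delta\le P(e^\delta|1)$. On the remaining set, integration by parts gives
\[
\int_{\{\delta<0\}}\alpha\,(e^\delta-1-\delta)=\int_{\{\delta<0\}}(1-e^\delta)V\cdot\nabla\delta,
\]
and $(1-e^\delta)^2\le2P(e^\delta|1)$ there. Since $P(e^{\Phi^\tau}|e^\Phi)=\rho_eP(e^\delta|1)$, we conclude that $|I|\le C\cW$.
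\end{proof}

\subsection{Entropy inequalities with Gaussian weights}
A function $G$ on $\R^d$ is called \emph{Gaussian-bounded} if $e^{-C_1\jx^2}\le G\le C_1e^{-|\xi|^2/C_1}$ for some $C_1$. For $F\ge0$, write $\rho_F=\int F\dd\xi$ and $[\zeta]_F=\rho_F^{-1}\int\zeta F\dd\xi$. We use the elementary inequalities
\begin{equation}\label{young}
(\sqrt F-\sqrt G)^2\le P(F|G),\qquad aF\le P(F|G)+G(e^a-1)\quad(a\in\R).
\end{equation}
The first two statements below are weighted Csisz\'ar--Kullback--Pinsker inequalities in the sense of \cite{BoV}.

\begin{lemma}\label{lem:ckp}
Let $G$ and $G'$ be Gaussian-bounded, let $F\ge0$, and set $p=\int P(F|G)\dd\xi$. With $C=C(d,C_1)$:
\begin{enumerate}[(i)]
\item $\int\jx^2|F-G|\dd\xi\le C(\sqrt p+p)$.
\item If $|\zeta|\le\jx$, then $\rho_F\big|[\zeta]_F-[\zeta]_G\big|^2\le Cp$.
\item If $|\log(G/G')|\le C_1\eta\jx^2$ with $0\le\eta\le2$, then $\int P(F|G')\dd\xi\le C(p+\eta^2)$.
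\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{young} with $a=b\jx^2\operatorname{sgn}(F-G)$ and $0<b\le1/(2C_1)$. This gives $\int\jx^2|F-G|\le p/b+Cb$, and optimizing in $b$ proves (i).

For (ii), let $\hat F=F/\rho_F$, $\hat G=G/\rho_G$ and $h=\int P(\hat F|\hat G)$. Then $p=\rho_Fh+P(\rho_F|\rho_G)\ge\rho_Fh$. By the Cauchy--Schwarz inequality, \eqref{young} and (i),
\[
\Big(\int\jx|\hat F-\hat G|\Big)^2\le2\int\Big(\sqrt{\hat F}-\sqrt{\hat G}\Big)^2\int\jx^2(\hat F+\hat G)\le C\min\{h,2\}(1+h)\le Ch.
\]

For (iii), put $a=\log(G/G')$. Then $P(F|G')=P(F|G)+a(F-G)+P(G|G')$ and $P(G|G')\le a^2(G+G')$. Now use (i).
\end{proof}

\section{Hydrodynamic limit in the pressured case}\label{sec:warm}

In this section $\kappa>0$. We work in the variable $\xi=(v-u(t,x))/\sqrt\kappa$, so that $\iint$ refers to $\mathrm dx\dd\xi$, and we set
\[
F=\kappa^{d/2}f^\tau,\quad M=\rho\gamma,\quad w=\frac{u^\tau-u}{\sqrt\kappa}=[\xi]_F,\quad\se=-\frac{\nabla\delta}{\sqrt\kappa},\quad FJ=\nx F+(\xi-w)F.
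\]
By \eqref{EP}, the operator $\p_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v$ becomes
\[
\cT=\p_t+\cT_0,\qquad\cT_0=(u+\sqrt\kappa\,\xi)\cdot\nabla_x+\big(\sqrt\kappa\,\nabla\log\rho-(\xi\cdot\nabla)u\big)\cdot\nx .
\]
The vector field $\cT_0$ is divergence free in $(x,\xi)$, and
\[
\cT F+\se\cdot\nx F=\frac1\tau\nx\cdot(FJ),\qquad\cT\log M=q:=\nabla u:(\xi\otimes\xi-\bbI).
\]
Estimate \eqref{basic} gives
\begin{equation}\label{basic2}
\ddt(\cH+\fd)\le-\frac\kappa\tau\iint F|J|^2-\kappa\iint qF+C(\cW+\fd).
\end{equation}
By \eqref{reg} and \eqref{EP}, $(\rho,u)$ is $C^1$, and $\nabla_{t,x}\nabla u\in L^\infty(0,T;L^2)$.

\subsection{Initial layer and Chapman--Enskog correctors}
Let $L=\Delta_\xi-\xi\cdot\nx$ and $\lambda=\log(g/\gamma)$, so that $\p_\varsigma\lambda=L\lambda+|\nx\lambda|^2$.

\begin{lemma}\label{lem:OU}
Uniformly in $(\varsigma,x)$, the function $g$ is Gaussian-bounded, has mass one and mean zero, and
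\[
\jx^{-2}|\lambda|+\jx^{-1}|\nx\lambda|+\jx^{-2}|\nx^2\lambda|+\jx^{-4}|\nabla_x\lambda|\le Ce^{-\varsigma}.
\]
\end{lemma}

\begin{proof}
Let $S_\varsigma$ be the Fokker--Planck semigroup, so that $g=S_\varsigma g_0$. It preserves positivity, mass and the condition of zero mean. It maps a centered isotropic Gaussian to one whose variance lies between the initial variance and $1$. Hence $g$ is Gaussian-bounded, and $S_\varsigma(e^{|\cdot|^2/(2C_0)}g_0)\le C$. Splitting at radius $R\ge1$, we get
\[
S_\varsigma(\langle\cdot\rangle^ng_0)\le R^ng+C_ne^{-R^2/(4C_0)}.
\]
Taking for $R$ a large multiple of $\jx$ yields $S_\varsigma(\langle\cdot\rangle^ng_0)\le C_n\jx^ng$.

The function $h=g/\gamma$ solves $\p_\varsigma h=Lh$, and $\nx L=(L-1)\nx$. Thus
\[
\gamma\nabla_x^k\nx^lh(\varsigma)=e^{-l\varsigma}S_\varsigma\big(\gamma\nabla_x^k\nx^lh(0)\big).
\]
By \eqref{profile}, $|\nabla_x^k\nx^lh|\le Ce^{-l\varsigma}\jx^{2k+l}h$ for $k+l\le2$. This gives the bounds on $\nx\lambda$ and $\nx^2\lambda$, and also $|\nx\nabla_x\lambda|\le Ce^{-\varsigma}\jx^3$. It remains to bound $\lambda$ and $\nabla_x\lambda$ at $\xi=0$. Both bounds follow from these gradient estimates and the relations
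\[
\int\lambda\gamma\dd\xi\le0\le\int\lambda g\dd\xi,\qquad\int g\nabla_x\lambda\dd\xi=0.\qedhere
\]
\end{proof}

We now define the comparison state and the size of the correction:
\[
G=Me^\phi,\qquad\phi=\lambda(t/\tau,x,\xi)+\tau\psi,\qquad\psi=-\frac12(1-\vt^2)q,\qquad\eta(t)=\tau+\vt.
\]
Note that $G(0)=\rho_0g_0$, that $\eta\le2$, and that
\begin{equation}\label{eta}
1\le\frac\eta\tau,\qquad\int_0^T\frac\eta\tau\dd t\le T+1.
\end{equation}

\begin{lemma}\label{lem:G}
For $\tau\le\tau_0$, $G$ is Gaussian-bounded uniformly in $(t,x,\tau)$, and
\begin{equation}\label{phi}
|\phi|+|L\phi|\le C\eta\jx^2,\qquad|\nx\phi|\le C\eta\jx,\qquad[\nx\phi]_G=[\xi]_G=O(\tau\eta).
\end{equation}
Moreover,
\begin{equation}\label{res}
\cT\log G=q+\cT\phi=\frac1\tau\big(L\phi+|\nx\phi|^2\big)+r,\qquad|r|\le\eta\,k(t,x)\jx^5,
\end{equation}
with $k$ bounded in $L^\infty(0,T;L^2(\T^d))$.
\end{lemma}

\begin{proof}
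The Gaussian bounds and the first two estimates follow from Lemma \ref{lem:OU} and $|\psi|\le C\jx^2$. Integration by parts gives $[\nx\phi]_G=[\xi]_G$. Since $g$ has mean zero and $\psi$ is even in $\xi$,
\[
\int\xi G\dd\xi=\rho\int\xi\,(g-\gamma)(e^{\tau\psi}-1)\dd\xi=O(\tau\vt).
\]
Finally, $Lq=-2q$ implies $\tau\p_t\psi-L\psi=-q-\frac\tau2(1-\vt^2)\p_tq$. Therefore
\[
r=\cT_0\lambda-\frac\tau2(1-\vt^2)\cT q-2\nx\lambda\cdot\nx\psi-\tau|\nx\psi|^2,
\]
and \eqref{res} holds with $k=C(1+|\nabla_{t,x}\nabla u|)$.
\end{proof}

\subsection{The modified entropy}
Choose a constant $A$ so large that
\[
\Lambda=\log(A/G)\quad\text{and}\quad\Lambda_0=\log(A/M)
\]
both lie between $c\jx^2$ and $C\jx^2$. Then $\phi=\Lambda_0-\Lambda$. Fix $c_1\in(0,1)$ with $\Lambda_0\ge c_1\Lambda$, and let $\sigma=c_1/6$. Take a smooth nonincreasing function $b$ with
\[
b=1\ \text{ on }(-\infty,\sigma],\qquad b=0\ \text{ on }[1-\sigma,\infty),\qquad|b'|\le\frac1{1-3\sigma}.
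\]
For $z\ge0$ define
\begin{equation}\label{Psi}
y(z)=\frac{\log(z/G)}\Lambda,\qquad\beta(z,G)=\int_0^zb(y(z'))\dd z',\qquad\Psi(z)=P(z|M)-\phi\,\beta(z,G)+G-M.
\end{equation}
We write $\beta_z$ and $\beta_G$ for the partial derivatives; $\beta_G$ includes the dependence of $\Lambda$ on $G$. Set
\[
\omega=Ae^{-\sigma\Lambda}\le Ae^{-c\sigma\jx^2},\qquad\Omega=\{F>Ge^{\sigma\Lambda}\}.
\]

\begin{lemma}\label{lem:Psi}
The quantity $\mu:=z\Psi''(z)$ satisfies $c_1/2\le\mu\le C$ and $|1-\mu|\le C\eta$. Consequently
\begin{equation}\label{equiv}
cP(z|G)\le\Psi(z)\le CP(z|G).
\end{equation}
At $z=F$, we have $\beta=F$ and $\beta_z=1$ outside $\Omega$, and
\begin{gather}
0\le\beta\le\min\{F,\omega\},\qquad|\beta-G|\le2\sqrt{\omega P(F|G)},\qquad|G\beta_G|\le\frac C\Lambda\min\{F,\omega\}\mathbf 1_\Omega,\label{beta}\\
\jx^2F\le CP(F|G)\quad\text{on }\Omega.\label{Omega}
\end{gather}
\end{lemma}

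\begin{proof}
We compute $\mu=1-\phi\,b'(y)/\Lambda=1+|b'(y)|(\Lambda_0/\Lambda-1)$. Hence $|1-\mu|\le C\eta$ by \eqref{phi}, and
\[
\mu\ge1-\frac{1-c_1}{1-c_1/2}\ge\frac{c_1}2.
\]
Since $\Psi(G)=\Psi'(G)=0$, integrating twice gives \eqref{equiv}.

The function $b(y(z))$ equals $1$ for $z\le Ge^{\sigma\Lambda}$ and vanishes for $z\ge\omega$. So $\beta$ lies between $F$ and $G$, and $\beta,G\le\omega$. With \eqref{young}, this gives the first two bounds in \eqref{beta}. The third follows from $G\p_Gy=(y-1)/\Lambda$. On $\Omega$, the number $a=\log(F/G)$ exceeds $\sigma\Lambda\ge c\sigma\jx^2$. Thus $P(F|G)=F(a-1+e^{-a})\ge c'Fa$, which is \eqref{Omega}.
\end{proof}

\begin{lemma}\label{lem:chain}
The function $t\mapsto\iint\phi\,\beta(F,G)$ is absolutely continuous, and
\[
\ddt\iint\phi\beta=\iint\beta\,(\cT+\se\cdot\nx)\phi+\iint\phi\,G\beta_G\,(\cT+\se\cdot\nx)\log G-\frac1\tau\iint FJ\cdot\nx(\phi\beta_z).
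\]
In the last term, $\nx$ is the total derivative of the composite function.
\end{lemma}

\begin{proof}
We argue in the variables $(x,v)$, with $\tau$ fixed. Write $\p_tf^\tau+v\cdot\nabla_xf^\tau=\nabla_v\cdot V$, where
\[
V=f^\tau\nabla\Phi^\tau+\tau^{-1}V_0,\qquad V_0=\kappa\nabla_vf^\tau+(v-u^\tau)f^\tau.
\]
Since $f^\tau$ is bounded and $\cD\in L^1(0,T)$, both $V$ and $\nabla_vf^\tau$ belong to $L^2((0,T)\times\T^d\times B_R)$ for every $R$.

Let $B(t,x,v,z)$ be $C^1$, of class $C^2$ in $(v,z)$, and compactly supported in $v$. Mollification in $x$ commutes with the transport operator. Locally in $v$, the mollified function lies in $L^2_{t,x}H^1_v$ and its time derivative lies in $L^2_{t,x}H^{-1}_v$. So the usual chain rule applies to it. The mollifications of $V$ and $\nabla_vf^\tau$ converge in $L^2_{\rm loc}$, and so does that of $f^\tau(t)$ for each $t$. Passing to the limit and integrating the field term by parts, we obtain
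\[
\ddt\iint B(f^\tau)=\iint\big(\p_tB+v\cdot\nabla_xB-\nabla\Phi^\tau\cdot\nabla_vB\big)(f^\tau)-\frac1\tau\iint V_0\cdot\nabla_v\big[B_z(f^\tau)\big].
\]
Apply this to $\phi\beta$ multiplied by a cutoff in $v$. This function depends on $\nabla u$, which is only in $C^0\cap H^1$ in $(t,x)$; we approximate $\nabla u$ in these two norms by smooth functions. Finally, remove the cutoff by dominated convergence. This is allowed by \eqref{phi}, \eqref{res}, \eqref{beta} and the integrability of $F(|J|^2+|w|^2+\jx^2)$.
\end{proof}

\subsection{Evolution of the modified entropy}
Define
\[
\cP=\iint P(F|G),\qquad Y=\kappa\iint\Psi(F)+\cW+\fd,\qquad K=J-\nx\phi=\nx\log(F/G)-w.
\]
By \eqref{equiv}, $Y$ is comparable to $\kappa\cP+\cW+\fd$. The following estimate is the core of the paper.

\begin{proposition}\label{prop:key}
For $\tau\le\tau_0$ and almost every $t$,
\[
Y'+\frac{c\kappa}\tau\iint F|K|^2\le C\,\frac\eta\tau\,\big(Y+\kappa\tau^2\big).
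\]
\end{proposition}

\begin{proof}
We have $Y=\cH+\fd-\kappa\iint(\phi\beta-G+M)$. The mass of $M$ is constant. By \eqref{res} and $\int MLe^\phi\dd\xi=0$, we have $\ddt\iint G=\iint rG$. Combine \eqref{basic2} with Lemma \ref{lem:chain}, substitute $\cT\phi$ from \eqref{res}, and use
\[
-\iint\beta L\phi=\iint(\nx\beta+\xi\beta)\cdot\nx\phi.
\]
The result is
\begin{equation}\label{Y}
Y'\le\frac\kappa\tau\iint Q+\kappa\sum_{i=1}^4I_i+C(\cW+\fd),
\end{equation}
where
\begin{gather*}
Q=-F|J|^2+FJ\cdot\nx(\phi\beta_z)+(\nx\beta+\xi\beta)\cdot\nx\phi-\beta|\nx\phi|^2,\\
I_1=-\iint q(F-\beta),\qquad I_2=-\iint r(\beta-G),\\
I_3=-\iint\se\cdot\big(\beta\nx\phi+\phi\,G\beta_G\nx\log G\big),\qquad I_4=-\iint\phi\,G\beta_G\,\cT\log G.
\end{gather*}

\medskip\noindent
$\bullet$ Estimate of $Q$: Outside $\Omega$ we have $\beta=F$, $\beta_z=1$ and $\nx F+\xi F=F(J+w)$. Hence
\[
Q=-F|K|^2+Fw\cdot\nx\phi\qquad\text{outside }\Omega.
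\]
On $\Omega$ we use $\Lambda\nx y=K+w+y\nx\log G$ and $|\nx\log G|\le C\jx$. Together with \eqref{phi} and \eqref{beta}, these give
\begin{align*}
\nx(\phi\beta_z)&=(1-\mu)(K+w)+O(\eta\jx),\\
\nx\beta+\xi\beta&=\beta_zF(J+w)+(\beta-F\beta_z)\xi+G\beta_G\nx\log G=O\big(F(|K|+|w|+\jx)\big).
\end{align*}
Since $J=K+O(\eta\jx)$ and $|1-\mu|\le C\eta$, it follows that
\[
Q\le-\mu F|K|^2+C\eta F(|K|+\jx)(|w|+\jx)\qquad\text{on }\Omega.
\]
By $\mu\ge c_1/2$, Young's inequality and \eqref{Omega}, we obtain everywhere
\begin{equation}\label{Q}
Q\le-\frac{c_1}4F|K|^2+Fw\cdot\nx\phi+C\eta\big(P(F|G)+F|w|^2\big).
\end{equation}
Let $p=\int P(F|G)\dd\xi$. Lemma \ref{lem:ckp}(ii) and \eqref{phi} yield
\begin{equation}\label{w}
\rho^\tau|w|^2\le C(p+\tau^2\rho^\tau),\qquad\rho^\tau\big|[\nx\phi]_F\big|^2\le C\eta^2(p+\tau^2\rho^\tau).
\end{equation}
Moreover $\int\rho^\tau\le C(1+\cP)$. Integrating \eqref{Q}, we find
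\[
\iint Q\le-\frac{c_1}4\iint F|K|^2+C\eta(\cP+\tau^2).
\]

\medskip\noindent
$\bullet$ Estimate of $I_1$: The integrand is supported in $\Omega$, so $|I_1|\le C\cP$ by \eqref{Omega}.

\medskip\noindent
$\bullet$ Estimate of $I_2$: By \eqref{res} and \eqref{beta},
\[
|I_2|\le2\Big(\iint r^2\omega\Big)^{1/2}\sqrt\cP\le C\eta\sqrt\cP\le C\frac\eta\tau(\cP+\tau^2).
\]

\medskip\noindent
$\bullet$ Estimate of $I_3$: The factor multiplying $\se$ is at most $C\eta\jx\omega$. Therefore
\[
\kappa|I_3|\le C\eta\sqrt\kappa\,\|\nabla\delta\|_{L^2}\le C\frac\eta\tau(\cW+\kappa\tau^2).
\]

\medskip\noindent
$\bullet$ Estimate of $I_4$: We have $|\phi G\beta_G|\le C\eta\min\{F,\omega\}\mathbf 1_\Omega$ and $|\cT\log G|\le|r|+C\jx^2/\tau$. Hence, by \eqref{Omega},
\[
|I_4|\le C\eta\iint_\Omega|r|\sqrt{\omega F}+C\frac\eta\tau\iint_\Omega\jx^2F\le C\frac\eta\tau(\cP+\tau^2).
\]

Inserting these bounds into \eqref{Y} and using $1\le\eta/\tau$ proves the proposition.
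\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sharp} for $\kappa>0$}
Since $G(0)=\rho_0g_0$ and $\fd(0)=0$, we have $Y(0)\le C\cH_g(0)$. Gr\"onwall's lemma and \eqref{eta} give
\begin{equation}\label{final}
\sup_{[0,T]}(\kappa\cP+\cW+\fd)+\frac\kappa\tau\int_0^T\!\!\iint F|K|^2\le C\big(\cH_g(0)+\kappa\tau^2\big).
\end{equation}
Lemma \ref{lem:ckp}(iii), applied with $G'=\rho g(t/\tau)$ and with $G'=M$, gives the bounds on $\cH_g$ and $\cH$ in Theorem \ref{thm:main}(ii). The function $\rho g(t/\tau)$ has mass $\rho$ and mean zero. So Lemma \ref{lem:ckp}(ii) and Jensen's inequality show that $\cF\le C\cH_g$. This proves part (ii). Part (i) is the case $g_0=\gamma$, in which $\cH_g=\cH$.

Now let $f_0^\tau$ be the Maxwellian and take $g_0=\gamma$. Then $\nx\phi=-\tau(1-\vt^2)\bbD u\,\xi$. Integration by parts in $\xi$ shows that
\[
\frac{\Pi^\tau}\kappa=\int FJ\otimes\xi\dd\xi=\int FK\otimes\xi\dd\xi-\tau(1-\vt^2)\,\bbD u\int\xi\otimes\xi\,F\dd\xi.
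\]
By \eqref{final}, $\int_0^T\iint F|K|^2\le C\tau^3$. By Lemma \ref{lem:ckp}(i), $\iint\jx^2|F-M|\le C\tau$. Since $\int_0^T\vt^2\dd t\le\tau$, the first estimate of Theorem \ref{thm:sharp}(i) follows. The second follows from \eqref{ell}, because $\ell(0)=0$,
\[
\Theta=\int\nabla u:\big(\Pi^\tau+\rho^\tau(u^\tau-u)\otimes(u^\tau-u)\big),\qquad\text{and}\qquad\cF+\fd\le C\kappa\tau^2.
\]

If $u_0$ is not constant on the torus, then $\bbD u_0\not\equiv0$. Hence $|\ell(t)|\ge c\tau$ for each $t>0$ and small $\tau$. On the other hand, $u$ and $\varpi$ are Lipschitz, so Lemma \ref{lem:norms} gives
\begin{equation}\label{lower}
|\ell|\le C\big(\dbl(\rho^\tau,\rho)+\dbl(m^\tau,\rho u)\big)\le C\sqrt\cF.
\end{equation}
This proves \eqref{twosided}.\qed

\section{Hydrodynamic limit in the pressureless case}\label{sec:cold}

Let $\kappa=0$. For a solution of \eqref{EP} we have $|\Theta|\le C\cH$. So \eqref{basic} gives
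\begin{equation}\label{coldstab}
(\cH+\fd)(t)\le C(\cH+\fd)(t_0)\qquad(0\le t_0\le t\le T).
\end{equation}
With $t_0=0$ this is Theorem \ref{thm:main}(i). This step is the modulated energy argument of Brenier \cite{Bre}, combined with the field estimate of \cite{CKS}.

The rest of the section concerns part (iii). Put $t_*=\tau\log(1/\tau)$. On $[0,t_*]$ we have $\tau\le\vt\le1$, and by \eqref{coldstab} it suffices to work on this interval.

\subsection{An approximate solution of high order}
For a function of $(t,x)$, write $a=O_*(t^k)$ if each $x$-derivative of $a$ is bounded by $Ct^k$. For a function of $(t,x,\xi)$, the same notation means that each $(x,\xi)$-derivative is bounded by $Ct^k\jx^ng_0$. The constants $C$ and $n$ may depend on the derivative, but not on $\tau$.

Given a pair $Z=(\bar u,\bar G)$, let $\bar\rho$ solve $\p_t\bar\rho+\nabla\cdot(\bar\rho\bar u)=0$ with datum $\rho_0$. Let $\bar\Phi$ be its potential, and set
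\begin{gather*}
B=\frac1{\bar\rho}\nabla_x\cdot\int\xi\otimes\xi\,\bar G\dd\xi,\\
\cN(Z)=-\Big((\bar u\cdot\nabla)\bar u+\nabla\bar\Phi+\vt^2B,\ \ (\bar u+\vt\xi)\cdot\nabla_x\bar G+\big(\vt B-(\xi\cdot\nabla)\bar u\big)\cdot\nx\bar G\Big).
\end{gather*}
The system $\p_tZ=\cN(Z)$ is \eqref{VPFP} written in the variable $\xi=(v-\bar u)/\vt$. It contains no factor $1/\tau$.

\begin{lemma}\label{lem:approx}
For each $N\ge2$ there is $Z=(\bar u,\bar G)=O_*(1)$ on $[0,t_*]$ with $Z(0)=(u_0,\rho_0g_0)$ and
\[
\p_tZ=O_*(1),\qquad\p_tZ-\cN(Z)=O_*(t^N),\qquad\int\xi\bar G\dd\xi=O_*(t^N).
\]
Moreover, $\|\bar u-u\|_{L^\infty}+\|\bar\Phi-\Phi\|_{C^1}\le C\tau$ on $[0,t_*]$.
\end{lemma}

\begin{proof}
Suppose $Z,Z'=O_*(1)$ and $Z-Z'=O_*(t^k)$. Standard transport and elliptic estimates show that the associated densities and potentials are $O_*(1)$ and differ by $O_*(t^k)$. The densities are bounded below. Hence $\cN(Z)=O_*(1)$ and $\cN(Z)-\cN(Z')=O_*(t^k)$.

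Define $Z_0=(u_0,\rho_0g_0)$ and $Z_{k+1}=Z_0+\int_0^t\cN(Z_k)$. By induction, $Z_k=O_*(1)$ and $Z_{k+1}-Z_k=O_*(t^{k+1})$. Then $Z=Z_N$ has the first two properties.

The functions $z_0=\int\bar G\dd\xi-\bar\rho$ and $z_1=\int\xi\bar G\dd\xi$ vanish at $t=0$ and satisfy
\begin{align*}
\p_tz_0+\nabla\cdot(z_0\bar u+\vt z_1)&=O_*(t^N),\\
\p_tz_1+(\bar u\cdot\nabla)z_1+z_1\nabla\cdot\bar u+(z_1\cdot\nabla)\bar u-\vt Bz_0&=O_*(t^N).
\end{align*}
Starting from $z_0,z_1=O_*(1)$ and integrating in time $N$ times, we get $z_0,z_1=O_*(t^N)$.

Finally, $(\bar\rho,\bar u)$ and $(\rho,u)$ have the same data and time derivatives $O_*(1)$. So they differ by $O_*(t)$. Subtracting the equations then gives $\bar\rho-\rho=O_*(t^2)$ and $|\bar u-u|\le C\int_0^t(s+\vt^2)\dd s$. Since $t_*^2\le\tau$, the last claim follows.
\end{proof}

Fix $N$, to be chosen below, and set
\[
\xi=\frac{v-\bar u}\vt,\qquad F=\vt^df^\tau,\qquad w=\frac{u^\tau-\bar u}\vt=[\xi]_F,\qquad\bar\delta=\Phi^\tau-\bar\Phi.
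\]
Integrals $\iint$ now refer to $\mathrm dx\dd\xi$. The residual of $(\bar\rho,\bar u)$ in Lemma \ref{lem:mod} is $\sa=-\vt^2B+O_*(t^N)$. In the new variables,
\[
\cT F+\Big(\frac w\tau-\frac{\nabla\bar\delta}\vt\Big)\cdot\nx F=0,\qquad\cT:=\p_t+(\bar u+\vt\xi)\cdot\nabla_x-\Big(\frac\sa\vt+(\xi\cdot\nabla)\bar u\Big)\cdot\nx,
\]
in the weak sense. The vector field $\cT$ is again divergence free, and $\cT\bar G=\vt^{-1}O_*(t^N)$.

The function $\bar G$ need not be positive for large $\xi$, so we cut it off. Let $R=\tau^{-\nu}$. We choose $\nu=\nu(N)>0$ so small that each of the finitely many powers of $R$ used below is at most $\tau^{-1/4}$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $B_1$ and support in $B_2$, and put
\[
\phi=\chi(\xi/R)\log\frac{\bar G}{\bar\rho\gamma},\qquad G=\bar\rho\gamma e^\phi,\qquad r=\cT\log G.
\]
On $\{|\xi|\le2R\}$, the ratio $\bar G/(\rho_0g_0)$ tends to $1$ in $C^1_{x,\xi}$ as $\tau\to0$, because $\bar G-\rho_0g_0=O_*(t)$. Hence, for $\tau\le\tau_N$,
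\begin{equation}\label{unif}
G\text{ is Gaussian-bounded and }|\nx\phi|\le C\jx,\text{ with constants independent of }N.
\end{equation}
We have $G=\bar G$ for $|\xi|\le R$, and the Gaussian tails beyond $R$ are smaller than any power of $\tau$. Decreasing $\tau_N$, we therefore obtain from Lemma \ref{lem:approx}
\begin{equation}\label{coldres}
|r|\le\tau^{N-2}\ \text{ for }|\xi|\le R,\qquad|r|\le\tau^{-1/2}\jx^2\ \text{ for all }\xi,\qquad\big|[\nx\phi]_G\big|=\big|[\xi]_G\big|\le\tau^{N-2}.
\end{equation}

\subsection{Relative entropy in the layer}
Let $\bar\cH$ and $\bar\cW$ be the functionals $\cH$ and $\cW$ relative to $(\bar\rho,\bar u,\bar\Phi)$, and let $\cP=\iint P(F|G)$.

\begin{proposition}\label{prop:cold}
If $N$ is large enough and $\tau\le\tau_N$, then $\vt^2\cP+\bar\cW+\fd\le2\tau^4$ on $[0,t_*]$.
\end{proposition}

\begin{proof}
In the new variables, \eqref{Lp} says that $\|F(t)\|_{L^p}\le\|F(0)\|_{L^p}$, with equality for $p=1$. Taking $p=\infty$, and differentiating at $p=1$, we get
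\[
F\le C,\qquad\iint F\log F\le S_0:=\iint F(0)\log F(0).
\]
Define
\[
X_0=S_0-\iint F\Big(\log G+\frac{|\xi|^2}2\Big)-\iint F+\iint G,\qquad X=X_0+\frac12\iint|\xi|^2F.
\]
Then $X\ge\cP\ge0$, with equality $X=\cP$ at $t=0$. Let
\[
Y=\bar\cH+\fd+\vt^2X_0=\vt^2X+\bar\cW+\fd.
\]
Since $F(0)=G(0)$ for $|\xi|\le R$, we have $Y(0)\le\tau^N$.

In \eqref{basic} we have
\[
\cD=\vt^2\Big(\iint|\xi|^2F-\int\rho^\tau|w|^2\Big),\qquad\Theta=-\vt^2\iint F\,\cT\frac{|\xi|^2}2.
\]
Up to a constant, $\log G+|\xi|^2/2$ equals $\log\bar\rho+\phi$, and $\phi$ has compact support in $\xi$. So the continuity equation and the weak formulation give
\[
X_0'=-\iint F\,\cT\Big(\log G+\frac{|\xi|^2}2\Big)-\iint F\Big(\frac w\tau-\frac{\nabla\bar\delta}\vt\Big)\cdot\nx\phi+\iint rG.
\]
Adding these relations, we obtain
\[
Y'\le-\frac{2\vt^2}\tau X+J_1+J_2+J_3+C_N(\bar\cW+\fd),
\]
where
\[
J_1=\frac{\vt^2}\tau\int\rho^\tau w\cdot\big(w-[\nx\phi]_F\big),\qquad J_2=-\vt^2\iint r(F-G),\qquad J_3=\vt\iint F\,\nabla\bar\delta\cdot\nx\phi.
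\]

\medskip\noindent
$\bullet$ Estimate of $J_1$: By Lemma \ref{lem:ckp}(ii), \eqref{unif} and \eqref{coldres},
\[
J_1\le\frac{C\vt^2}\tau\big(\cP+\tau^{2N-4}\big),
\]
with $C$ independent of $N$.

\medskip\noindent
$\bullet$ Estimate of $J_2$: By \eqref{young} with $a=c\jx^2$, we have $\iint_{\{|\xi|>R\}}\jx^2(F+G)\le C\cP+\tau^N$. Thus \eqref{coldres} gives
\[
|J_2|\le C\tau^{-1/2}\vt^2\cP+C\tau^{N-2}.
\]

\medskip\noindent
$\bullet$ Estimate of $J_3$: Since $F$ and $G$ are bounded, $|F-G|^2\le CP(F|G)$. Hence
\[
\Big\|\int F\nx\phi\dd\xi\Big\|_{L^2(\T^d)}\le CR^{1+d/2}\sqrt\cP+C\tau^{N-2},
\]
and so $|J_3|\le C\tau^{-1/4}Y+C\tau^{N-2}$.

\medskip
For $\tau\le\tau_N$ we may assume $C_N\le1/\tau$. Therefore
\[
Y'\le\frac{C_*}\tau\big(Y+\tau^{N-2}\big),\qquad\text{with $C_*$ independent of $N$.}
\]
It follows that $Y\le2\tau^{N-2}e^{C_*t_*/\tau}=2\tau^{N-2-C_*}$ on $[0,t_*]$. Choose $N\ge C_*+6$.
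\end{proof}

\subsection{Proof of Theorems \ref{thm:main}(iii) and \ref{thm:sharp}(ii)}
Let $t\le t_*$. Proposition \ref{prop:cold} and Lemma \ref{lem:ckp} give
\begin{equation}\label{coldmom}
\int\rho^\tau|u^\tau-\bar u|^2\le C\tau^4,\qquad\vt^2\iint\jx^2|F-G|\le C\tau^2.
\end{equation}
A direct computation shows that
\[
\cW=\bar\cW+\int\frac12|\nabla(\bar\Phi-\Phi)|^2+P(e^{\bar\Phi}|e^\Phi)\ +\int(\bar\Phi-\Phi)(\rho^\tau-\bar\rho).
\]
By Lemma \ref{lem:approx}, and by \eqref{BL} applied to $\bar\rho$, we get $\cW\le C\tau^2$. Since also $|\bar u-u|\le C\tau$, \eqref{coldmom} implies
\[
\cF\le C\tau^2,\qquad\cH+\fd\le C(\tau^2+\vt^2)\qquad\text{on }[0,t_*].
\]
At $t=t_*$ we have $\vt=\tau$. Hence \eqref{coldstab} gives $\cF+\fd\le\cH+\fd\le C\tau^2$ on $[t_*,T]$. This proves Theorem \ref{thm:main}(iii).

On $[0,t_*]$ we have $\int\xi\otimes\xi\,G\dd\xi=\rho_0\Sigma_0+O(t+\tau)$ and $\nabla u=\nabla u_0+O(t)$. Let $\Theta$ now be taken relative to $(\rho,u)$. By \eqref{coldmom} and $|\bar u-u|\le C\tau$,
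\[
\Big|\Theta-\vt^2\int\rho_0\Sigma_0:\nabla u_0\Big|\le C\big(\tau^2+\tau\vt+t\vt^2\big).
\]
This also holds on $[t_*,T]$, where both terms on the left are $O(\tau^2)$. Integrating in time and using \eqref{ell} proves Theorem \ref{thm:sharp}(ii). The bounds \eqref{twosided} follow from \eqref{lower} as before.\qed

\section{Admissible solutions in all dimensions}\label{sec:adm}

\subsection{Preliminaries}
We use two sets of known results. The first concerns the Poisson--Boltzmann equation. It is stated in \cite{CKS2} for $d\ge2$; the case $d=1$ follows by adding a dummy variable.

\begin{lemma}[{\cite[Theorem 1.1 and Lemma 2.18]{CKS2}}]\label{lem:PB}
Let $1<p\le2$ and $0\le\rho\in L^p(\T^d)$, $\rho\not\equiv0$. There is a unique weak solution $\Phi[\rho]\in H^1$ of $-\Delta\Phi=\rho-e^\Phi$. It lies in $L^{p'}$ and satisfies $\|e^{\Phi[\rho]}\|_{L^p}\le\|\rho\|_{L^p}$. Moreover,
\[
\|\nabla(\Phi[\rho_1]-\Phi[\rho_2])\|_{L^2}^2+\|\Phi[\rho_1]-\Phi[\rho_2]\|_{L^{p'}}^{p'}\le C\|\rho_1-\rho_2\|_{L^p}^p,
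\]
where $C$ depends on $d$, $p$, a lower bound for the masses and an upper bound for the $L^p$ norms.
\end{lemma}

The second is the approximation scheme of \cite{CKS}, written there for $\tau=1$. Let $\theta^\ve$ be a standard radial mollifier in $x$, and consider
\begin{equation}\label{regsys}
\p_tf^\ve+v\cdot\nabla_xf^\ve-(\theta^\ve*\nabla\Phi^\ve)\cdot\nabla_vf^\ve=\frac1\tau\nabla_v\cdot\big(\kappa\nabla_vf^\ve+(v-u^{(\ve)})f^\ve\big),\qquad f^\ve(0)=f_0.
\end{equation}
Here $\rho^\ve$ and $m^\ve$ are the density and momentum of $f^\ve$, and
\[
\Phi^\ve=\Phi[\theta^\ve*\rho^\ve],\qquad u^{(\ve)}=\frac{m^\ve}{\rho^\ve+\ve(1+|m^\ve|)}.
\]

\begin{proposition}[{\cite[Lemmas 3.9, 3.11, 3.12 and Section 3.4]{CKS}}]\label{prop:CKS}
Let $d\ge2$ and let $f_0$ be as in Theorem \ref{thm:adm}(ii). There are weak solutions $f^\ve$ of \eqref{regsys} and a weak entropy solution $f^\tau$ of \eqref{VPFP} with datum $f_0$ such that, along a sequence $\ve\to0$:
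\begin{enumerate}[(a)]
\item The $f^\ve$ conserve mass, satisfy \eqref{Lp} and have uniformly bounded second moments. They satisfy \eqref{defect} with $\Phi^\ve$ and $u^{(\ve)}$ in place of $\Phi^\tau$ and $u^\tau$.
\item For each $t$, $f^\ve(t)\rightharpoonup f^\tau(t)$ weakly in $L^1$ and weakly$^*$ in $L^\infty$.
\item $(\rho^\ve,m^\ve)\to(\rho^\tau,m^\tau)$ almost everywhere and in $L^p\times L^1$ on $(0,T)\times\T^d$, for $1\le p<(d+2)/d$.
\item The initial energies converge. For each $t$, the entropy term, the field energy and the time-integrated dissipation are separately lower semicontinuous along the sequence.
\end{enumerate}
\end{proposition}

We also recall that a bounded distribution with bounded second moment has density in $L^{(d+2)/d}(\T^d)$.

\subsection{Proof of Theorem \ref{thm:adm}}
(i) For $d\le3$ we have $\rho^\tau\in L^\infty(0,T;L^{5/3})$. By Lemma \ref{lem:PB} and elliptic regularity, $e^{\Phi^\tau}$ and $\nabla^2\Phi^\tau$ lie in the same space, and $\nabla\Phi^\tau\in L^\infty(0,T;L^{15/4})$. Since $\frac35+\frac4{15}<1$, the identity $\nabla\cdot\bbS[\Phi^\tau]=\rho^\tau\nabla\Phi^\tau$ holds, and both sides are integrable. Test \eqref{VPFP} with $\chi(v/R)\psi(t,x)$ and $\chi(v/R)\,v\cdot\varphi(t,x)$, and let $R\to\infty$. The collision terms vanish in the limit. We obtain the continuity equation, and \eqref{mom} with left-hand side equal to zero.

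\medskip
(ii) Let $f^\tau$ be given by Proposition \ref{prop:CKS}, and fix $1<p<(d+2)/d$. The bound \eqref{Lp} passes to the limit. For fixed $\ve$, the field and $u^{(\ve)}$ are bounded, so the local balance laws hold for $f^\ve$. The continuity equation passes to the limit by (c). The momentum balance reads
\[
\Big[\int m^\ve\cdot\varphi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int m^\ve\cdot\p_t\varphi+\nabla\varphi:\int_{\R^d} v\otimes vf^\ve\dd v-\rho^\ve\varphi\cdot(\theta^\ve*\nabla\Phi^\ve)+\frac1\tau\varphi\cdot(\rho^\ve u^{(\ve)}-m^\ve).
\]
The terms linear in $m^\ve$ converge by (a)--(c). We consider the other three.

\medskip\noindent
$\bullet$ Alignment term: We have $|\rho^\ve u^{(\ve)}-m^\ve|\le|m^\ve|$. By (c), this difference tends to zero almost everywhere; note that $m^\tau=0$ where $\rho^\tau=0$. Since $m^\ve$ converges in $L^1$, the difference tends to zero in $L^1$.

\medskip\noindent
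$\bullet$ Force term: Since $\theta^\ve$ is even and $\Phi^\ve$ is smooth in $x$,
\[
-\int\rho^\ve\varphi\cdot(\theta^\ve*\nabla\Phi^\ve)=\int\bbS[\Phi^\ve]:\nabla\varphi+\int\Phi^\ve\,\mathcal C_\ve[\rho^\ve],\qquad\mathcal C_\ve[\rho]:=\nabla\cdot\big(\theta^\ve*(\rho\varphi)-\varphi\,\theta^\ve*\rho\big).
\]
By the commutator lemma \cite[Lemma II.1]{DL}, the linear operators $\mathcal C_\ve$ are uniformly bounded on $L^p$ and tend to zero strongly. With (c), this gives $\mathcal C_\ve[\rho^\ve]\to0$ in $L^p((0,T)\times\T^d)$.

By Lemma \ref{lem:PB}, $\Phi^\ve\to\Phi^\tau$ in $L^{p'}$ and $\nabla\Phi^\ve\to\nabla\Phi^\tau$ in $L^2$ on $(0,T)\times\T^d$, while $e^{\Phi^\ve}$ stays bounded in $L^p$. Since $|e^a-e^b|\le(e^a+e^b)|a-b|$, it follows that $\bbS[\Phi^\ve]\to\bbS[\Phi^\tau]$ in $L^1$. So the force term converges to $\int_{t_1}^{t_2}\int\bbS[\Phi^\tau]:\nabla\varphi$.

\medskip\noindent
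$\bullet$ Kinetic stress: By (a) and (d), for each $t$,
\[
\limsup_{\ve\to0}\iint|v|^2f^\ve(t)\le\iint|v|^2f^\tau(t)+2\fd(t).
\]
Split the velocity integral with $\chi(v/R)$. The compactly supported part converges by (b), and letting $R\to\infty$ gives
\[
\limsup_{\ve\to0}\Big|\iint\nabla\varphi:v\otimes v\,(f^\ve-f^\tau)(t)\Big|\le2\|\nabla\varphi(t)\|_{L^\infty}\,\fd(t).
\]
The second moments are uniformly bounded, so Fatou's lemma allows us to integrate this bound in time. This proves \eqref{mom}.\qed

\appendix
\section{Quantitative error estimates}\label{app}

\begin{lemma}\label{lem:norms}
Assume \eqref{reg}, and let $\cF\le C$ at a given time. Then, at that time,
\[
\|\nabla\delta\|_{L^2}+\|e^{\Phi^\tau}-e^\Phi\|_{L^1}+\|\rho^\tau-\rho\|+\|m^\tau-\rho u\|+\|\rho^\tau u^\tau\otimes u^\tau-\rho u\otimes u\|\le C\sqrt\cF.
\]
Here $\|\cdot\|$ is the bounded Lipschitz norm, and it may be replaced by the $L^1$ norm if $\kappa>0$. If also $\cH\le C$, then
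\[
\big\|(1+|v|^2)(f^\tau-M_\kappa^{(\rho,u)})\big\|_{L^1}\le C\sqrt\cH\quad(\kappa>0),\qquad\dbl\big(f^\tau,M_0^{(\rho,u)}\big)\le C\sqrt\cH\quad(\kappa=0).
\]
The constants in the $L^1$ bounds for the ion quantities depend on $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{young}, nonnegative functions $a,b$ on $\T^d$ satisfy
\[
\|a-b\|_{L^1}^2\le2\big(\|a\|_{L^1}+\|b\|_{L^1}\big)\int P(a|b),\qquad\|a\|_{L^1}\le2\|b\|_{L^1}+2\int P(a|b).
\]
This bounds $e^{\Phi^\tau}-e^\Phi$ in $L^1$, and also $\rho^\tau-\rho$ if $\kappa>0$. The Poisson--Boltzmann equations give $\int\psi(\rho^\tau-\rho)=\int\nabla\psi\cdot\nabla\delta+\psi(e^{\Phi^\tau}-e^\Phi)$. Hence, for every $\kappa\ge0$,
\begin{equation}\label{BL}
\dbl(\rho^\tau,\rho)\le C\sqrt\cW.
\end{equation}
With $\tilde u=u^\tau-u$, we have
\begin{align*}
m^\tau-\rho u&=\rho^\tau\tilde u+(\rho^\tau-\rho)u,\\
\rho^\tau u^\tau\otimes u^\tau-\rho u\otimes u&=\rho^\tau(\tilde u\otimes\tilde u+\tilde u\otimes u+u\otimes\tilde u)+(\rho^\tau-\rho)u\otimes u.
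\end{align*}
The remaining macroscopic bounds follow from the Cauchy--Schwarz inequality, since $u$ is Lipschitz. The kinetic bound for $\kappa>0$ is Lemma \ref{lem:ckp}(i), integrated in $x$. For $\kappa=0$,
\[
\dbl\big(f^\tau,M_0^{(\rho,u)}\big)\le\iint|v-u|f^\tau+C\dbl(\rho^\tau,\rho)\le C\sqrt\cH.\qedhere
\]
\end{proof}

\end{document}
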